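# A box test for the convergence of simply generated non-crossing partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kortchemski and Marzouk proved that critical simply generated non-crossing partitions converge to the Brownian triangulation or to a stable lamination. We give one short proof covering both cases. Whether a chord joins two given arcs is decided by the sign of a Lipschitz functional of the coding path. In the limit this functional is almost surely non-zero, by independence of increments.

## 1. Introduction

### The theorem

Write $\langle s,t\rangle$ for the chord $[\mathrm e^{-2\pi \mathrm i s},\mathrm e^{-2\pi \mathrm i t}]$ of the unit disk. A non-crossing partition of $[n]=\{1,\dots,n\}$ is identified with the union of the chords $\langle i/n,j/n\rangle$, where $i,j$ are either consecutive elements of a block, or the minimum and maximum of a block. This set contains all $n$-th roots of unity.

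Let $\mu$ be a probability measure on $\{0,1,2,\dots\}$ with mean $1$ and $\mu(1)<1$, in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Let $P_n$ be a random non-crossing partition of $[n]$ with
$$
\mathbb P(P_n=P)\ \propto\ \prod_{B\text{ block of }P}\frac{\mu(|B|)}{\mu(0)}. \tag{1}
$$
Throughout, $n$ ranges over the integers for which this is defined.

Arbitrary block weights $w(k)$ give the law (1) whenever $\mu(k)\propto w(k)\xi^k$ for some $\xi>0$, with $w(0)=1$. The division by $\mu(0)$ is not written in [11], but it is needed there for the coding tree to be a conditioned $\mu$-Galton–Watson tree.

Let $X$ be the stable Lévy process without negative jumps such that $\mathbb E\exp(-\lambda X_t)=\exp(t\lambda^\alpha)$. Let $e$ be its normalised excursion, with $e(0-)=0$. For $0\le s<1$ put
$$
\tau(s)=\inf\{t>s: e(t)\le e(s-)\}.
$$
The limits are the following random compact sets.

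- For $\alpha=2$, the *Brownian triangulation* $\mathbf L_2$ is the union of the chords $\langle s,t\rangle$ with $s\le t$ and $e(s)=e(t)=\min_{[s,t]}e$ (Aldous [1]).
- For $\alpha<2$, the *stable lamination* $\mathbf L_\alpha$ is the union of the circle and the chords $\langle s,\tau(s)\rangle$ (Kortchemski [10]).

**Theorem** (Kortchemski–Marzouk [11, Section 4]). *As $n\to\infty$, $P_n\to\mathbf L_\alpha$ in distribution for the Hausdorff distance $d_H$.*

### Previous proofs

Curien and Kortchemski [5] proved the case of uniform partitions. Bettinelli [3] gave a short proof of that case. It uses uniform Dyck paths and the theorem that $\mathbf L_2$ is a maximal lamination [12]. Maximality fails for $\alpha<2$. Related lamination limits are obtained in [8, 10, 14].

The only proof of the full theorem that I know is the one in [11]. Starting from Duquesne's invariance principle, it extracts a subsequential limit of $P_n$ and identifies it by three separate arguments.

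- For $\alpha=2$, it uses maximality.
- For $\alpha<2$, one inclusion uses the density of the chords coded by jumps [10, Propositions 2.14 and 2.15].
- The other inclusion is a case analysis based on four properties (H1)–(H4) of the jumps and local minima of $e$ [10, Proposition 2.10].

### What is new

The contribution is a simpler proof. The three arguments above are replaced by one sign test (Lemma 2) and one application of independence of increments (Lemma 3). Both inclusions and all $\alpha\in(1,2]$ are treated at once. We do not use maximality, the density result, (H1)–(H4), subsequences, or even the fact that the limiting chords do not cross.

The path coding is classical; it is the bijection of [6] with the tree omitted. Applying Skorokhod's representation to a coding path is the usual framework [3, 10, 11]. Lemma 3 adapts the textbook proof that Brownian local minima are distinct.

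The proof occupies Sections 2–5. Section 6 derives, for completeness, the three theorems stated in the introduction of [11].

### Standard inputs

We use three facts about random walks and stable processes. Put $I_t=\inf_{[0,t]}X$.

**(A) Invariance principle** (Duquesne [7, Proposition 4.3 and the proof of Theorem 3.1]). Let $W^n$ be the random walk from $0$ with steps $k-1$, $k\sim\mu$, conditioned to hit $-1$ for the first time at time $n+1$. There are constants $B_n\to\infty$ such that
$$
\big(W^n_{\lfloor (n+1)t\rfloor}/B_n\big)_{0\le t\le1}\longrightarrow e
$$
in distribution for the Skorokhod $J_1$ topology. This is also the starting point of [11]. For periodic $\mu$, see the note after Section 6.

**(B) Construction of the excursion** (Chaumont [4]; see also [7, Section 3.2]). Let $[g,g+\zeta]$ be the excursion interval of $X-I$ that straddles time $1$. Then $I$ is constant on this interval, and one may take
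$$
e(t)=\zeta^{-1/\alpha}\,(X_{g+\zeta t}-I_g).
$$
Moreover $e(0)=e(1)=0$ and $e>0$ on $(0,1)$.

**(C) For $t>0$, the law of $I_t$ has no atoms.** Indeed, the first passage time below $-x$ has the law of $x^\alpha T$, where $T$ is a positive stable variable of index $1/\alpha$ [2, Theorem VII.1]. So $\mathbb P(I_t<-x)=\mathbb P(T\le tx^{-\alpha})$. This is continuous in $x>0$ and tends to $1$ as $x\downarrow0$.

Convergence of coding paths does not by itself imply convergence of partitions. For example, pairing the two ends of a long run of singletons adds a long chord but changes the path by at most $1$. The work lies in excluding such instability in the limit.

## 2. Chords as level pairs

Let $F$ be a function on an interval of reals or of integers. Call $(s,t)$, with $s\le t$, a *level pair* of $F$ if
$$
F(s)=F(t)=\min_{[s,t]}F.
$$

### The limit

We use the left-continuous path $f(t)=e(t-)$. Since $e$ has no negative jumps, $f\le e$ and $f$ is lower semicontinuous. Hence on each compact interval $f$ attains its minimum, and there is a last time at which it does so.

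Call the pairs $(s,\tau(s))$ the *return pairs* of $f$. They are level pairs. Indeed, if $t=\tau(s)>s$, then $e>f(s)$ on $(s,t)$, so $f\ge f(s)$ on $[s,t]$. Also $f(t)\le e(t)\le f(s)$, by right-continuity of $e$.

Thus, for every $\alpha\in(1,2]$, the set $\mathbf L_\alpha$ contains the circle and equals $\bigcup_{(s,t)\in E}\langle s,t\rangle$, where
$$
E\text{ consists of level pairs of } f\text{ and contains all its return pairs.} \tag{2}
$$
This is all we need to know about the chords of $\mathbf L_\alpha$.

### The partition

Let $P$ be a non-crossing partition of $[n]$. Put $k_i=|B|$ if $i$ is the minimum of a block $B$, and $k_i=0$ otherwise. Define
$$
W_i=\sum_{j=1}^i(k_j-1),\qquad 0\le i\le n.
$$
A *return pair* of $W$ is a pair $(p,q)$ with $W_{p+1}\ge W_p$ and $q=\min\{l>p:W_l\le W_p\}$.

Let $E(P)$ consist of:

- the pair $(i-1,j)$, for each block with minimum $i$ and maximum $j$;
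- the pair $(i,j-1)$, for each two consecutive elements $i<j$ of a block.

These are the chords of $P$, each with one endpoint moved by one step.

**Lemma 1.** *The map $P\mapsto W$ is a bijection onto the set of non-negative integer paths with steps $\ge-1$ and $W_0=W_n=0$. The set $E(P)$ consists of level pairs of $W$ and contains all its return pairs.*

*Proof.* Given $(k_i)$, read $i=1,\dots,n$ in order. If $k_i>0$, open a new block with $k_i$ places. In either case, put $i$ in the most recently opened block that has a vacant place. After step $i$ there are $W_i$ vacant places. So the procedure succeeds and fills every block exactly when $W\ge0$ and $W_n=0$.

A partition breaks this placement rule exactly when it has blocks $B,B'$ and an element $i\in B$ with $\min B<\min B'<i<\max B'$. This happens exactly when it has a crossing, which proves the bijection.

Let $(p,q)\in E(P)$. As $P$ is non-crossing, $\{p+1,\dots,q\}$ is a union of blocks. For $p\le l\le q$, the difference $W_l-W_p$ counts the vacant places after step $l$ in those of these blocks already opened. It is non-negative and vanishes at $l=q$, so $(p,q)$ is a level pair.

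Finally, if $W_{p+1}\ge W_p$, then $p+1$ is the minimum of a block. Let $q$ be its maximum. The same count is positive for $p<l<q$, so the return pair starting at $p$ is $(p,q)\in E(P)$. ∎

The weight in (1) equals $\mu(0)^{-n}\prod_{i\le n}\mu(k_i)$. So the path of $P_n$, followed by one step to $-1$, is the walk $W^n$ of (A).

## 3. The box test

A *box* is a set $Q=[a,b]\times[c,d]$ with $a<b<c<d$. For a path $F$, write $m(s,t)=\min_{[s,t]}F$ and define
$$
\gamma_F(Q)=\sup_{a\le s\le b}\ \min\big\{\,m(s,b)-m(c,d),\ \ m(b,c)-m(s,b)\,\big\}.
$$
For a discrete path, all times are integers. Clearly
$$
|\gamma_F(Q)-\gamma_G(Q)|\le2\|F-G\|_\infty. \tag{3}
$$

**Lemma 2.** *Let $F$ be $f$ or $W$.*

1. *If $Q$ contains a level pair of $F$, then $\gamma_F(Q)\ge0$.*
2. *If $\gamma_F(Q)>0$, then $Q$ contains a return pair of $F$.*

*Proof.* (1) If $(s,t)\in Q$ is a level pair, then
$$
m(c,d)\le F(t)=F(s)=m(s,b)\le m(b,c).
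$$

(2) Choose $s_0\in[a,b]$ such that $r=m(s_0,b)$ satisfies $m(c,d)<r<m(b,c)$. Let $s$ be the last time in $[s_0,b]$ with $F(s)=r$. Then $F>r$ on $(s,c]$, while $F(t)<r$ for some $t\in[c,d]$. So the return pair starting at $s$ ends in $[c,d]$. For $F=f$, this last step uses that $e\ge f>r$ on $(s,c]$ and that $e<r$ just before $t$. ∎

## 4. The test is almost surely decisive

**Lemma 3.** *Almost surely, there is a dense set $D\subset(0,1)$ such that $\gamma_f(Q)\ne0$ for every box $Q$ with $a,b,c,d\in D$. Moreover, almost surely $f>0$ on $(0,1)$.*

*Proof.* First fix a box $Q$ and consider the unconditioned path $Y(t)=X_{t-}$. Let
$$
u=m(c,d),\qquad v=m(b,c),\qquad R=\overline{\{m(s,b):a\le s\le b\}}.
$$
The set $R$ is compact. Let $G$ be the set of finite endpoints of the components of $\mathbb R\setminus R$. It is countable and is determined by $X$ up to time $b$. (To list it measurably, take the nearest points of $R$ on either side of each rational outside $R$.)

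If $\gamma_Y(Q)=0$, then $u\le v$, and $R$ meets $[u,v]$ but not $(u,v)$. Therefore
$$
v\in G\qquad\text{or}\qquad u\in G\cup\{v\}. \tag{4}
$$

Almost surely $X$ does not jump at $b$ or $c$. Thus $v-X_b$ is independent of the past at time $b$ and has the law of $I_{c-b}$, which has no atoms by (C). So $\mathbb P(v\in G)=0$. Likewise, $u-X_c$ has no atoms and is independent of the past at time $c$, which determines $G\cup\{v\}$. Hence (4) has probability zero.

Almost surely, then, $\gamma_Y(Q)\ne0$ for all boxes with rational corners. By (B), $f$ is a piece of $Y$ up to increasing affine changes of time and space, and these preserve the sign of $\gamma$. So we may take
$$
D=\{t\in(0,1):g+\zeta t\in\mathbb Q\}.
$$

Finally, suppose $f(t)=0$ for some $t\in(0,1)$. Choose rationals $c,d$ with $g<c<g+\zeta t<d<g+\zeta$. Then $\inf_{[c,d]}X=I_c$. For fixed $c,d$ this has probability zero, by the same conditioning at time $c$. ∎

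## 5. Proof of the theorem

By Skorokhod's representation theorem, assume that (A) holds almost surely. Enlarging the probability space, assume also that $e$ comes from $X$ as in (B). Fix an outcome for which the convergence and Lemma 3 hold. We show that $d_H(P_n,\mathbf L_\alpha)\to0$. Note that moving $s$ and $t$ by at most $\delta$ moves $\langle s,t\rangle$ by at most $2\pi\delta$.

**A common time scale.** By definition of the $J_1$ topology, there are increasing homeomorphisms $\lambda_n$ of $[0,1]$, tending uniformly to the identity, such that $W^n_{\lfloor(n+1)\lambda_n(t)\rfloor}/B_n\to e(t)$ uniformly. Let $\varphi_n(t)$ be the left limit of $\lfloor(n+1)\lambda_n(\cdot)\rfloor$ at $t$, with $\varphi_n(0)=0$. Then $\varphi_n$ is a non-decreasing map of $[0,1]$ onto $\{0,\dots,n\}$. Uniformly in $t$,
$$
\varphi_n(t)/n\to t\qquad\text{and}\qquad f_n(t):=W^n_{\varphi_n(t)}/B_n\to f(t).
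$$
Put
$$
E_n=\{(s,t):s\le t,\ (\varphi_n(s),\varphi_n(t))\in E(P_n)\},\qquad K_n=\bigcup_{(s,t)\in E_n}\langle s,t\rangle.
$$
The pairs in $E_n$ are level pairs of $f_n$, and $d_H(K_n,P_n)\to0$.

**One box.** Let $Q$ be a box with $a,b,c,d\in D$. For large $n$, its image $Q_n$ under $\varphi_n\times\varphi_n$ is an integer box. By (3),
$$
\gamma_{W^n}(Q_n)/B_n=\gamma_{f_n}(Q)\longrightarrow\gamma_f(Q)\neq0.
$$
Apply Lemma 2 to $f$ and to $W^n$, using (2) and Lemma 1. For large $n$, both $E$ and $E_n$ meet $Q$ if the limit is positive, and neither does if it is negative. In either case,
$$
E\cap Q\neq\emptyset\iff E_n\cap Q\neq\emptyset\qquad\text{for all large }n. \tag{5}
$$

**Finitely many boxes.** Fix $\varepsilon\in(0,1/2)$ and let $\eta=\min_{[\varepsilon,1-\varepsilon]}f>0$. Since $f$ tends to $0$ at both ends of $[0,1]$, we can choose $t_0<\dots<t_M$ in $D$, with gaps less than $\varepsilon$, such that $f<\eta/2$ outside $[t_0,t_M]$. Take $n$ so large that $\|f_n-f\|_\infty<\eta/4$ and (5) holds for all the boxes $[t_i,t_{i+1}]\times[t_j,t_{j+1}]$ with $j\ge i+2$.

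Let $(s,t)$ belong to one of the two sets $E$ and $E_n$.

- Suppose $s$ or $t$ lies outside $[t_0,t_M]$. Since $(s,t)$ is a level pair of $f$ or of $f_n$, both $f(s)$ and $f(t)$ are less than $\eta$. So $s,t\notin[\varepsilon,1-\varepsilon]$, and the chord lies within $2\pi\varepsilon$ of the point $1$.
- Suppose $t-s\le2\varepsilon$. Then the chord lies within $2\pi\varepsilon$ of the circle.
- Otherwise $(s,t)$ lies in one of the chosen boxes. By (5), the other set has a pair in the same box. The two chords are within $2\pi\varepsilon$ of each other.

The circle is contained in $\mathbf L_\alpha$. It lies within distance $o(1)$ of $K_n$, because $P_n$ contains the $n$-th roots of unity. Hence $\limsup_n d_H(K_n,\mathbf L_\alpha)\le2\pi\varepsilon$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## 6. The three theorems in the introduction of [11]

The first of these is a corollary of Section 5. The other two are independent of it. They follow from classical arguments for simply generated trees (see [9]), for which I claim no novelty.

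Let $\mathcal A\neq\{1\}$ be a non-empty set of positive integers, and let $\xi>0$ solve $\sum_{k\in\mathcal A}(k-1)\xi^k=1$. The law $\mu(k)\propto\xi^k\mathbf 1_{k\in\mathcal A\cup\{0\}}$ has mean $1$. It has finite variance, because $\xi$ is smaller than the radius of convergence of the series. For this $\mu$, the law (1) is uniform on the non-crossing partitions with block sizes in $\mathcal A$.

### The longest chord ([11, Theorem 3])

The angular length of $\langle s,t\rangle$ is $\min(t-s,1-t+s)$. In Section 5, every pair of $E$ or $E_n$ of angular length greater than $2\varepsilon$ was matched with a pair of the other set whose endpoints are within $\varepsilon$. So the length of the longest chord of $P_n$ converges in distribution to that of $\mathbf L_\alpha$.

For block sizes in $\mathcal A$ we have $\alpha=2$, and Aldous [1] computed the limiting density:
$$
\frac1\pi\,\frac{3x-1}{x^2(1-x)^2\sqrt{1-2x}},\qquad \tfrac13\le x<\tfrac12.
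$$

### Block sizes ([11, Theorem 1])

Let $N_C$ count the blocks of $P_n$ with size in a set $C\subset\mathbb N=\{1,2,\dots\}$. By Lemma 1 and the cycle lemma, $(k_1,\dots,k_n,0)$ is distributed as a cyclic shift of $n+1$ independent $\mu$-variables conditioned to have sum $n$.

By the local limit theorem, the conditioning event has probability at least $1/n$ for large $n$. Hoeffding's inequality therefore gives $N_C/n\to\mu(C)$ in probability, and hence in mean.

It follows that a uniformly chosen block has size $k$ with probability
$$
\mathbb E[N_{\{k\}}/N_{\mathbb N}]\to\mu(k)/(1-\mu(0)).
$$
By rotation invariance, the block containing $1$ has size $k$ with probability $k\,\mathbb E[N_{\{k\}}]/n\to k\mu(k)$.

### The edge of the support ([11, Theorem 2])

Let $\sigma$ be a compactly supported probability measure on $\mathbb R$, not a Dirac mass, with free cumulants $\kappa_k\ge0$. Put
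$$
\Phi(t)=1+\sum_{k\ge1}\kappa_kt^k,\qquad K(t)=\Phi(t)/t=1/t+R_\sigma(t).
$$
We show that $\max\operatorname{supp}\sigma=\inf_{t>0}K(t)$.

The moment $m_n$ of $\sigma$ is the sum of $\prod_B\kappa_{|B|}$ over non-crossing partitions of $[n]$ [13]. In particular the odd moments are non-negative, so $\max\operatorname{supp}\sigma=\max_{x\in\operatorname{supp}\sigma}|x|$. This is the reciprocal of the radius of convergence of $T(z)=\sum_{n\ge0}m_nz^{n+1}$.

Splitting a partition along the block of $1$ gives $T=z\Phi(T)$. Fix $z>0$. If $t=T(z)$ is finite, then $z=1/K(t)$. Conversely, suppose $z\le1/K(t)$ for some $t>0$. The truncations of $T$ at degree $N$ satisfy $T_0=0$ and $T_{N+1}(z)\le z\Phi(T_N(z))$, so $T(z)\le t$ by induction. The radius is therefore $\sup_t1/K(t)$, as claimed.

To locate the infimum, let $\rho>0$ be the radius of convergence of $\Phi$. Let $\nu$ be the limit at $\rho$ of the increasing function $t\Phi'/\Phi=1+tK'/K$. The function $K$ is strictly convex and tends to $\infty$ at $0$.

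- If $K'$ has a zero in $(0,\rho)$, then $\nu\ge1$ and this zero is the minimiser.
- Otherwise $K$ decreases, and $\rho<\infty$ because $\kappa_2>0$. The infimum is $K(\rho)$, and $\nu=1+\rho K'(\rho)/K(\rho)\le1$, with equality exactly when $K'(\rho)=0$.

So the maximum of the support is the value of $K$ at the unique zero of $K'$ in $(0,\rho]$ if $\nu\ge1$, and is $K(\rho)$ if $\nu<1$.

## Note on periodic laws in (A)

Duquesne assumes that $h=\gcd(\operatorname{supp}\mu)$ equals $1$, while [11] quotes (A) for every $h$. The standard proof covers every $h$, for the following reason.

By the cycle lemma, $W^n$ is a cyclic shift of the unconditioned walk $S$ given $S_N=-1$, where $N=n+1\equiv1\pmod h$. Up to time $l=\lfloor\theta N\rfloor$, with $\theta<1$, this bridge has density
$$
\frac{\mathbb P(S_{N-l}=-1-y)}{\mathbb P(S_N=-1)}\bigg|_{y=S_l}
$$
with respect to $S$.

Let $p_t$ be the density of $X_t$. Gnedenko's local limit theorem gives $B_k\mathbb P(S_k=j)=h\,p_1(j/B_k)+o(1)$, uniformly in $j\equiv-k\pmod h$. The congruence holds in both numerator and denominator, so $h$ cancels. The density is $p_{1-\theta}(-y/B_N)/p_1(0)+o(1)$, exactly as for $h=1$. The remaining steps do not involve $h$: they are the unconditioned invariance principle, time reversal of the bridge, and continuity of the Vervaat transform.

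## References

1. D. Aldous, *Triangulating the circle, at random*, Amer. Math. Monthly 101 (1994), 223–233.
2. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
3. J. Bettinelli, *Convergence of uniform noncrossing partitions toward the Brownian triangulation*, Sém. Lothar. Combin. 80B (2018), Article 38; arXiv:1711.04872.
4. L. Chaumont, *Excursion normalisée, méandre et pont pour les processus de Lévy stables*, Bull. Sci. Math. 121 (1997), 377–403.
5. N. Curien and I. Kortchemski, *Random non-crossing plane configurations: a conditioned Galton–Watson tree approach*, Random Structures Algorithms 45 (2014), 236–260.
6. N. Dershowitz and S. Zaks, *Ordered trees and non-crossing partitions*, Discrete Math. 62 (1986), 215–218.
7. T. Duquesne, *A limit theorem for the contour process of conditioned Galton–Watson trees*, Ann. Probab. 31 (2003), 996–1027.
8. V. Féray and I. Kortchemski, *The geometry of random minimal factorizations of a long cycle via biconditioned bitype random trees*, arXiv:1712.06542.
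9. S. Janson, *Simply generated trees, conditioned Galton–Watson trees, random allocations and condensation*, Probab. Surv. 9 (2012), 103–252.
10. I. Kortchemski, *Random stable laminations of the disk*, Ann. Probab. 42 (2014), 725–759.
11. I. Kortchemski and C. Marzouk, *Simply generated non-crossing partitions*, Combin. Probab. Comput. 26 (2017); arXiv:1503.09174. Numbering follows the arXiv version.
12. J.-F. Le Gall and F. Paulin, *Scaling limits of bipartite planar maps are homeomorphic to the 2-sphere*, Geom. Funct. Anal. 18 (2008), 893–918.
13. R. Speicher, *Multiplicative functions on the lattice of non-crossing partitions and free convolution*, Math. Ann. 298 (1994), 611–628.
14. P. Thévenin, *A geometric representation of fragmentation processes on stable trees*, arXiv:1910.04508.
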